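\documentclass{amsart}

\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\M{\mathcal{M}}
\newcommand\di{\,\mathrm{d}}
\newcommand\dir{\,\mathrm{d}\rho}
\newcommand\CZ{Calder\'on--Zygmund }

\begin{document}

\title[The heat maximal function on $\RR^2\rtimes\RR^+$]
{A short proof of the Sj\"ogren--Vallarino theorem\\ on the heat maximal function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta$ be the distinguished Laplacian of the group $\RR^2\rtimes\RR^+$. Sj\"ogren and Vallarino proved that its heat maximal operator maps the atomic Hardy space $H^1$ into $L^1$ but does not characterize $H^1$. We deduce both assertions from a single inequality for functions of mean zero. The inequality holds at all scales, and is obtained from the formula for the heat kernel by an elementary computation.
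\end{abstract}

\maketitle

\section{Introduction}

Let $G=\RR^2\rtimes\RR^+$ be the upper half-space with the multiplication
$$
(x_1,x_2,a)(y_1,y_2,b)=(x_1+ay_1,\,x_2+ay_2,\,ab)
$$
and the identity $o=(0,0,1)$. For $x=(x_1,x_2,a)$ we put $|x|=(x_1^2+x_2^2)^{1/2}$, $u=\log a$ and $\delta(x)=a^{-2}$. All Lebesgue spaces refer to the right Haar measure $\mathrm{d}\rho=\mathrm{d}x_1\di x_2\di u$. The inversion $x\mapsto x^{-1}$ carries $\mathrm{d}\rho$ to the left Haar measure $\delta\dir$.

The left-invariant vector fields $X_0=a\partial_a$, $X_1=a\partial_{x_1}$, $X_2=a\partial_{x_2}$ form an orthonormal frame for the hyperbolic metric. We write $\nabla=(X_0,X_1,X_2)$ for the gradient, $d$ for the distance and $B(z,s)$ for the closed ball of centre $z$ and radius $s$. Then $d(x,y)=r(x^{-1}y)$, where $r=r(x)=d(x,o)$ is determined by
\begin{equation}\label{metric}
2a\cosh r=1+a^2+|x|^2 .
\end{equation}
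The measure of a ball grows exponentially with its radius. In the \CZ theory of W.~Hebisch and T.~Steger \cite{HS}, the role of balls is taken over by the following boxes.

\begin{definition}
A \emph{\CZ set} with centre $z\in G$ and parameter $s>0$ is a set $R=z\cdot\big([-L/2,L/2]^2\times[e^{-s},e^{s}]\big)$, where
$$
e^2s\le L<e^8s\quad\text{if } s<1,\qquad\qquad e^{2s}\le L<e^{8s}\quad\text{if } s\ge1 .
$$
\end{definition}

The associated Hardy space was introduced by M.~Vallarino \cite{V}.

\begin{definition}
An \emph{atom} is a function $A$ that vanishes outside some \CZ set $R$ and satisfies $\|A\|_\infty\le\rho(R)^{-1}$ and $\int A\dir=0$. The space $H^1\subset L^1$ consists of the sums $f=\sum_j\lambda_jA_j$ with atoms $A_j$ and $\sum_j|\lambda_j|<\infty$. The norm $\|f\|_{H^1}$ is the infimum of $\sum_j|\lambda_j|$ over all representations of $f$.
\end{definition}

Let $p_t$ be the heat kernel of $\Delta=-(X_0^2+X_1^2+X_2^2)$, so that
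$$
e^{-t\Delta}f(x)=f*p_t(x)=\int f(xy^{-1})\,p_t(y)\dir(y),
$$
and let $\M f=\sup_{t>0}|f*p_t|$. We give a short proof of the following theorem of P.~Sj\"ogren and M.~Vallarino \cite{SV2}.

\begin{theorem}\label{main}
\begin{itemize}
\item[(i)] There is a constant $C$ such that $\|\M f\|_1\le C\|f\|_{H^1}$ for every $f\in H^1$.
\item[(ii)] There is no constant $C$ such that $\|f\|_{H^1}\le C\|\M f\|_1$ for every $f\in H^1$. Moreover, there exists $f\in L^1\setminus H^1$ with $\M f\in L^1$.
\end{itemize}
\end{theorem}

\begin{remark}
By subordination, $e^{-t\sqrt\Delta}$ is an average of heat operators, so $\M$ dominates the Poisson maximal operator pointwise (cf.\ \cite{Sa}). Both parts of the theorem therefore pass to that operator.
\end{remark}

In $\RR^n$ the heat maximal function does characterize the atomic Hardy space; see \cite[Chapter III]{St}. On $G$, the only earlier proof of Theorem \ref{main} known to us is the original one. There, part (i) uses the $L^2$ boundedness of $\M$, treats small and large atoms differently, and requires separate computations in three regions outside a large atom. Part (ii) rests on a second, independent estimate over five regions, and on the duality of $H^1$ and $BMO$. Similar subdivisions are used in \cite{SV3} for the Riesz transforms. F.~Santagati \cite{Sa} proved the analogue of the theorem on homogeneous trees.

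Here all the upper bounds for $\M$ come from Proposition \ref{key}, which needs neither an $L^2$ estimate nor a distinction between small and large scales. The reason is that in the coordinates $(u,r)$ the heat kernel measure is exactly the Gaussian measure of $\RR^3$. The gradient of the kernel has just one term without a Euclidean counterpart, and this term decays exponentially in $r-u$.

Several ideas are borrowed. The route from integral gradient bounds at all scales to an integral H\"ormander condition is that of \cite{HS}, and such a condition is applied to atoms in \cite{V}. For fixed $t$, bounds of this kind for $\nabla p_t$ are found in \cite{HS} and, on more general groups, in \cite{MOV,LM}. Our computation also has a discrete precursor in \cite[Section 3]{Sa}, where differences of the kernel are summed along geodesics and then over spheres, level by level. The examples in Section \ref{sec:ii}, and the logarithm against which they are tested, are variants of those in \cite{SV2}. The only result that we quote without proof, apart from basic facts on Haar measure and the hyperbolic metric, is the formula \eqref{kernel} for $p_t$.

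\medskip

Throughout, $C$ stands for absolute positive constants, and $X\lesssim Y$ means $X\le CY$.

\section{The heat kernel}

The heat kernel is given by (see \cite[Section 5]{CGGM} or \cite[Section 5]{ADY})
\begin{equation}\label{kernel}
p_t=w\,\varphi_t(r),\qquad\text{where}\quad w=e^{-u}\,\frac{r}{\sinh r},\qquad \varphi_t(r)=(4\pi t)^{-3/2}e^{-r^2/4t}.
\end{equation}
For fixed $u$, formula \eqref{metric} shows that $r$ ranges over $[\,|u|,\infty)$, and that the area element $\pi\,\mathrm{d}(|x|^2)$ equals $2\pi e^u\sinh r\di r$. Hence, for measurable $F\ge0$,
\begin{equation}\label{polar}
\int_G F(u,r)\,w\dir=2\pi\int_0^\infty\!\int_{-r}^{r}F(u,r)\di u\;r\di r .
\end{equation}
Related formulas appear in \cite[Lemma 1.3]{CGHM} and \cite[Lemma 3.3]{M}. In particular, $\int p_t\dir=4\pi\int_0^\infty\varphi_t(r)\,r^2\di r=1$, and so
\begin{equation}\label{sup}
\M f\le\|f\|_\infty .
\end{equation}

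Since $r(x^{-1})=r(x)$, we have $p_t(x)=\delta(x)\,p_t(x^{-1})$. The convolution can thus be written as
\begin{equation}\label{conv}
f*p_t(x)=\int f(y)\,p_t(y^{-1}x)\,\delta(y)\dir(y)=\delta(x)\int f(y)\,p_t(x^{-1}y)\dir(y).
\end{equation}
Each $p_t$ is bounded, because $w\le e^{r}$. Series converging in $L^1$ may therefore be integrated term by term in \eqref{conv}, which gives
\begin{equation}\label{subadd}
\M\Big(\sum_jf_j\Big)\le\sum_j\M f_j\qquad\text{whenever }\sum_j\|f_j\|_1<\infty .
\end{equation}
To integrate \eqref{conv} in $x$, we shall use that for $F\ge 0$ and every $y\in G$
\begin{equation}\label{inv}
\int F(x^{-1}y)\,\delta(x)\dir(x)=\int F(xy)\dir(x)=\int F\dir .
\end{equation}

The next lemma contains the only differentiation that we need.

\begin{lemma}\label{gradw}
In $G\setminus\{o\}$ one has $\|\nabla w\|\le\big(2e^{(u-r)/2}+r^{-1}\big)\,w$.
\end{lemma}

\begin{proof}
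Writing $w=e^{-(u+r)}\,2r/(1-e^{-2r})$, we find
$$
\frac{\nabla w}{w}=-\nabla(u+r)+\Big(\frac1r-\frac{2}{e^{2r}-1}\Big)\nabla r .
$$
The coefficient of $\nabla r$ in the last term lies between $0$ and $1/r$, and $\|\nabla r\|=1$ since $r$ is a distance function. Next, $\nabla u=(1,0,0)$, and applying $X_0$ to \eqref{metric} gives $X_0r=(e^u-\cosh r)/\sinh r$. Therefore
$$
\|\nabla(u+r)\|^2=2+2X_0r=4\,\frac{e^{u}-e^{-r}}{e^{r}-e^{-r}}\le4\,e^{u-r},
$$
where the inequality holds because $u\le r$.
\end{proof}

Put $P=\sup_{t>0}p_t$ and $D=\sup_{t>0}\|\nabla p_t\|$. These functions satisfy the same integral bounds as in Euclidean space.

\begin{lemma}\label{integrals}
For all $0<s\le S<\infty$,
$$
\int_{s\le r\le S}P\dir\lesssim\log\frac Ss
\qquad\text{and}\qquad
\int_{r\ge S}D\dir\lesssim\frac1S .
$$
\end{lemma}

\begin{proof}
The substitution $t=r^2\tau$ shows that $\sup_t\varphi_t(r)\lesssim r^{-3}$ and $\sup_t|\varphi_t'(r)|\lesssim r^{-4}$. By \eqref{kernel} and Lemma \ref{gradw},
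$$
P\lesssim r^{-3}\,w\qquad\text{and}\qquad D\lesssim\big(r^{-3}e^{(u-r)/2}+r^{-4}\big)\,w .
$$
Now use \eqref{polar}. Since $\int_{-r}^r\mathrm{d}u=2r$ and $\int_{-r}^re^{(u-r)/2}\di u\le2$, the two integrals are at most $C\int_s^Sr^{-1}\di r$ and $C\int_S^\infty r^{-2}\di r$, respectively.
\end{proof}

\section{Proof of part (i) of Theorem \ref{main}}

For $E\subset G$ and $s>0$, let $E^s=\{x\in G:\ d(x,E)<s\}$. Both parts of the theorem rest on the following inequality.

\begin{proposition}\label{key}
Let $f$ be a bounded function with $\int f\dir=0$ which vanishes outside a set $E\subset B(z,S)$. Then, for $0<s\le S$,
$$
\|\M f\|_1\le\rho(E^s)\,\|f\|_\infty+C\log\frac{3S}{s}\;\|f\|_1 .
$$
\end{proposition}

\begin{proof}
By \eqref{sup}, the integral of $\M f$ over $E^s$ is at most $\rho(E^s)\|f\|_\infty$.

If $x\in B(z,2S)\setminus E^s$ and $y\in E$, then $s\le r(x^{-1}y)\le3S$. So \eqref{conv}, \eqref{inv} and Lemma \ref{integrals} give
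$$
\int_{B(z,2S)\setminus E^s}\M f\dir\le\|f\|_1\int_{s\le r\le3S}P\dir\lesssim\log\frac{3S}{s}\;\|f\|_1 .
$$

Finally, let $x\notin B(z,2S)$. As $f$ has mean zero, \eqref{conv} implies
\begin{equation}\label{far}
\M f(x)\le\delta(x)\int_E|f(y)|\,\sup_{t>0}\big|p_t(x^{-1}y)-p_t(x^{-1}z)\big|\dir(y).
\end{equation}
Fix $y\in E$, and let $\gamma:[0,\ell]\to G$ be the unit speed geodesic from $z$ to $y$, so that $\ell\le S$. The curve $x^{-1}\gamma$ also has unit speed, and by the triangle inequality it stays in $\{r\ge S\}$. Hence the supremum in \eqref{far} is at most
$$
\int_0^\ell\big(D\chi_{\{r\ge S\}}\big)\big(x^{-1}\gamma(\tau)\big)\di\tau .
$$
By \eqref{inv} and Lemma \ref{integrals}, the integral of this expression over $G$ against $\delta(x)\dir(x)$ is $\ell\int_{r\ge S}D\dir\lesssim1$. Thus the integral of $\M f$ over the complement of $B(z,2S)$ is at most $C\|f\|_1$. Since $\log(3S/s)>1$, the proof is complete.
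\end{proof}

To apply the proposition, we record three consequences of \eqref{metric}:
\begin{equation}\label{elementary}
|u|\le r,\qquad |x|\le\sinh r,\qquad r\le|u|+2\log(1+|x|).
\end{equation}
The first was noted above, and the second follows from $|x|^2=\sinh^2r-(a-\cosh r)^2$. For the third, the distance from $x$ to $(x_1,x_2,1)$ is $|u|$, so we may assume that $a=1$; then $|x|=2\sinh(r/2)\ge e^{r/2}-1$.

The following properties of \CZ sets go back to \cite{HS}. We include the verification.

\begin{lemma}\label{boxes}
If $R$ is a \CZ set with centre $z$ and parameter $s$, then $R\subset B(z,C_0s)$ and $\rho(R^s)\le18\,\rho(R)$, where $C_0\ge1$ is an absolute constant.
\end{lemma}

\begin{proof}
A left translation is an isometry and multiplies $\rho$ by a constant, so we may take $z=o$. By \eqref{elementary} and the upper bounds for $L$, we have $r\le s+2\log(1+L)\lesssim s$ on $R$. The lower bounds for $L$ give $e^s\sinh s\le e^{2s}\min(s,1)\le L$. Hence, by \eqref{elementary} and the multiplication rule,
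$$
R^s\subset R\cdot B(o,s)\subset[-3L/2,3L/2]^2\times[e^{-2s},e^{2s}],
$$
and the last set has measure $18\,\rho(R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
Let $A$ be an atom associated with a set $R$ of parameter $s$. Then $\|A\|_1\le1$, and Proposition \ref{key} with $E=R$ and $S=C_0s$ gives $\|\M A\|_1\le18+C\log(3C_0)$. If $f=\sum_j\lambda_jA_j$ is any atomic decomposition, \eqref{subadd} now yields $\|\M f\|_1\lesssim\sum_j|\lambda_j|$.
\end{proof}

\section{Proof of part (ii) of Theorem \ref{main}}\label{sec:ii}

We bound $H^1$ norms from below by testing against $g(x)=\log(1+|x|)$.

\begin{lemma}\label{test}
If $f\in H^1$ is real-valued and is nonnegative outside a compact set, then
$$
\int fg\dir\le(2+4\pi)\,\|f\|_{H^1}.
$$
\end{lemma}

\begin{proof}
Let $g_N=\min(g,N)$. Let $A$ be an atom associated with $R=Q\times I$, where $Q$ is a square of side $\ell$, and let $m=\max_Rg_N$. Any two points $x,y\in R$ satisfy $|y|\le|x|+2\ell$, so $0\le m-g_N(x)\le2\ell/|x|$ on $R$. Therefore
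$$
\Big|\int Ag_N\dir\Big|=\Big|\int A\,(m-g_N)\dir\Big|\le\frac{2}{\ell}\int_Q\frac{\mathrm{d}x_1\di x_2}{|x|}\le2+4\pi ,
$$
where the terms $2$ and $4\pi$ account for $|x|\ge\ell$ and $|x|<\ell$, respectively. Since $g_N$ is bounded and atomic decompositions converge in $L^1$, it follows that $\int fg_N\dir\le(2+4\pi)\|f\|_{H^1}$. Now let $N\to\infty$. On the compact set we have $g_N=g$ for large $N$, and outside it monotone convergence applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
For $n\ge2$ put $z_n=(e^n,0,1)$ and
$$
B=B(o,1),\qquad B_n=B(z_n,1)=z_nB,\qquad f_n=\chi_{B_n}-\chi_B .
$$
Left multiplication by $z_n$ is a Euclidean translation in the variable $x_1$, so it preserves $\rho$, and $\int f_n\dir=0$. Every compact set lies in a \CZ set with centre $o$ and a large parameter. Hence $f_n$ is a multiple of an atom and belongs to $H^1$.

By \eqref{elementary} we have $r(z_n)\le2n+1$, so the set $E=B\cup B_n$ is contained in $B(o,3n)$. Moreover, $\rho(E^1)\le2\rho(B(o,2))$. Proposition \ref{key} with $s=1$ and $S=3n$ gives
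\begin{equation}\label{upper}
\|\M f_n\|_1\lesssim\log n .
\end{equation}
On the other hand, $|x|\le\sinh1<3/2$ on $B$, so that $g\le1$ on $B$ and $g\ge n-1$ on $B_n$. By Lemma \ref{test},
$$
(2+4\pi)\,\|f_n\|_{H^1}\ge\int f_n\,g\dir\ge(n-2)\,\rho(B).
$$
Together with \eqref{upper}, this proves the first assertion.

For the second, consider the integrable function
$$
f=\sum_{k=1}^\infty2^{-k}f_{2^k}=\sum_{k=1}^\infty2^{-k}\chi_{B_{2^k}}-\chi_B .
$$
By \eqref{subadd} and \eqref{upper}, $\|\M f\|_1\lesssim\sum_kk\,2^{-k}<\infty$. But $f\ge0$ outside $B$, and
$$
\int fg\dir\ge\rho(B)\Big(\sum_{k=1}^\infty2^{-k}(2^k-1)-1\Big)=+\infty .
$$
By Lemma \ref{test}, $f$ does not belong to $H^1$.
\end{proof}

\end{document}
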